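# Certified Computation of Planar Morse-Smale Complexes from Transversal Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chattopadhyay, Vegter and Yap showed that interval arithmetic suffices to compute the Morse-Smale complex of a smooth function on a bounded planar domain, with correct topology and to any accuracy. We give a short proof of this theorem. A finite family of small polygons with edges transversal to the gradient determines the complex, and such a family can be verified by interval evaluation. One first-order computation shows that a family exists, so a search finds one. No differential equation is solved numerically, and no error bound is needed.

**Keywords.** Morse-Smale complex, certified computation, interval arithmetic, transversality.

## 1 Introduction

The curves of steepest ascent and descent from the saddles of a function of two variables cut its domain into cells. The resulting *Morse-Smale complex* is a standard summary of scalar data. Numerical tracing can get it wrong, since a curve passing near a second saddle may be sent to the wrong extremum. Chattopadhyay, Vegter and Yap [2, 3] proved that the complex can nevertheless be computed with a guarantee. This paper gives a simpler proof.

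### 1.1 Problem statement

Let $\mathbb D\subset\mathbb R^2$ be a finite union of axis-aligned boxes with dyadic vertices, and let $h$ be $C^2$ on a neighborhood of $\mathbb D$. Write $X=\nabla h$, and let $H$ be the Hessian. Non-degenerate maxima and minima are called *sinks* and *sources*. An *unstable (stable) separatrix* is a non-constant orbit of $X$ tending to a saddle in backward (forward) time. As in [3], it is followed from its saddle only until it reaches $\partial\mathbb D$. The hypotheses are those of [3], where the interior condition in (M1) is implicit.

- **(M1)** The critical points in $\mathbb D$ are non-degenerate and lie in the interior.
- **(M2)** No stable separatrix meets an unstable one.
- **(M3)** A separatrix reaching $\partial\mathbb D$ does so transversally: it heads strictly outward across every boundary edge containing its endpoint.

Condition (M3) allows a separatrix to end at a corner, but not at a *pinch point*, where $\partial\mathbb D$ touches itself.

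The *MS-complex* consists of the critical points, the separatrices with their endpoints, and the components of the rest of $\mathbb D$. A complex is *$\varepsilon$-homeomorphic* to it if a homeomorphism of $\mathbb D$ maps cells onto cells, preserves their types, and moves no point by more than $\varepsilon$.

### 1.2 Our contribution

We prove the theorem of [3] in the following form.

**Theorem.** *There is an algorithm that takes $\mathbb D$, a dyadic $\varepsilon>0$ and convergent range functions for the first and second derivatives of $h$, and halts if and only if (M1)–(M3) hold. It returns:*

1. *Disjoint square boxes of diameter at most $\varepsilon$, one around each critical point, labeled with its type. Saddle boxes are axis-aligned, and $X$ points into sink boxes and out of source boxes.*
2. *For each separatrix, an initial interval on the boundary of its saddle box, and a terminal interval on the boundary of a sink box, a source box or $\mathbb D$. Each contains exactly one point of the separatrix.*
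3. *Disjoint closed polygonal funnels, one for each separatrix. A funnel contains its separatrix between the two intervals, lies within $\varepsilon$ of it, and meets no other separatrix. It is bounded by the two intervals and two polylines, across which $X$ points inward (unstable case) or outward (stable case).*
4. *A piecewise linear complex that is $\varepsilon$-homeomorphic to the MS-complex.*

The proof in [3] builds these objects on a grid and controls every error in advance. It needs a case analysis of the curves $h_x=0$ and $h_y=0$, angle estimates for wedges at the saddles, and a procedure for narrowing the initial intervals. It then carries error bounds for Euler's method through the quasihorizontal and quasivertical parts of each funnel.

None of these steps occurs below. We describe the output by finitely many strict inequalities, which can be checked after the fact. Termination then requires only that a valid output *exists*, and to show this we may use the exact critical points and separatrices. The argument also gives the "only if" statement, and it constructs the homeomorphism, which [3] leaves implicit.

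**Note.** Our algorithm is an exhaustive search and is not offered as a practical replacement for the implemented method of [3]. Neither paper bounds the running time.

### 1.3 Overview

Section 2 collects the classical facts we use. Section 3 treats boxes, and Section 4 treats funnels. Section 5 states the algorithm and proves correctness and termination.

### 1.4 Related work

Edelsbrunner, Harer and Zomorodian [5] compute MS-complexes of piecewise linear functions. Finken et al. [6] mesh smooth functions for this purpose by sampling, without certifying the result. Graça and Zhong [8] prove that basins of attraction of structurally stable planar systems on a disk are computable. The closest work is [2, 3]. From it we take the form of the output, the sink boxes aligned with eigenvectors, and the use of Snyder's uniqueness test [13].

**Verification by transversality.** Guckenheimer [9] verifies planar phase portraits by many independent local calculations, and our approach is in the same spirit. Fences and funnels are notions of Hubbard and West [10]. Our squares are isolating blocks in the sense of Conley and Easton [4]; see [1, 14] for polygonal and validated blocks. The connectedness argument in Lemma 3.2 is Ważewski's [16]. Gasull, Giacomini and Grau [7] obtain transversal curves by displacing a limit cycle sideways. Lemma 4.3 applies this idea to a separatrix, saddle included, with the exponential weight familiar from Gronwall's inequality. That a robust property has a transversality certificate is also the theme of converse theorems for barrier certificates [12].

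## 2 Preliminaries

### 2.1 Mathematical background

**(F1) Limits of orbits.** *A half-orbit that stays in a compact set with finitely many critical points converges to one of them.* Indeed, its limit set is non-empty, connected and invariant. The function $h$ is constant on this set, so the set consists of critical points. Since $h$ increases along non-constant orbits, such an orbit cannot tend to a source in forward time or to a sink in backward time.

**(F2) The stable manifold theorem** for $C^1$ fields [11, Chapter 2]. *A saddle has exactly two unstable and two stable separatrices. Parametrized by arc length from the saddle, each is $C^1$ up to and including the saddle. The initial directions are the unit eigenvectors of $H$, for the positive eigenvalue in the unstable case and for the negative one in the stable case.* No effective version is needed.

**(F3) Stars.** A *star* in a simple polygon $P$ is a union of $k\ge2$ arcs, its *legs*, from an interior point to distinct boundary points, its *feet*. The legs are otherwise disjoint and interior to $P$. *A homeomorphism of $\partial P$ taking the feet of one star onto those of another extends to a homeomorphism of $P$ taking legs onto legs.*

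To see this, first map legs to legs. Each star cuts $P$ into $k$ Jordan regions, bounded by two consecutive legs and a boundary arc. By the Schoenflies theorem [15], a homeomorphism between Jordan curves extends to the closed regions they bound.

**(F4) Entrances and exits.** A closed edge of a simple polygon, with outward normal $\nu$, is an *entrance* if $\langle X,\nu\rangle<0$ on it, and an *exit* if $\langle X,\nu\rangle>0$ on it. At a boundary point lying only on entrances, the orbit passes from the exterior to the interior. At a point lying only on exits it does the reverse. At a convex vertex between an entrance and an exit, it is in the exterior both just before and just after.

### 2.2 Computational model

Arithmetic on dyadic numbers is exact. A *convergent range function* for $F$ assigns to each dyadic box $I$ an interval $\Box F(I)\supset F(I)$, whose width tends to $0$ with the diameter of $I$. Sums and products inherit such range functions.

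Let $P$ be a compact polyhedral set with dyadic vertices in $\mathbb D$ or $\mathbb D\times\mathbb D$. Let $n$ be large enough that this domain is a union of grid cells of width $2^{-n}$. The *test of level $n$* for the statement "$F>0$ on $P$" evaluates $\Box F$ on those cells that meet $P$. It accepts if all the intervals are positive.

**Lemma 2.1.** *An accepted statement is true. If $F$ is continuous, a true statement is accepted at all sufficiently high levels.*

*Proof.* The cells cover $P$, which gives the first claim. For the second, each interval contains a value at least $\min_PF>0$, and the widths tend to $0$. ∎

## 3 Isolating boxes for sinks, sources and saddles

**Definition 3.1.** A square $B$ in the interior of $\mathbb D$, not necessarily axis-aligned, is *isolating* if

$$\det\bigl(\nabla h_x(q),\nabla h_y(q')\bigr)\ne0\qquad\text{for all }q,q'\in B.\tag{1}$$

An isolating square is a *sink box* if all its sides are entrances, a *source box* if all are exits, and a *core* if entrances and exits alternate. A *saddle box* is an axis-aligned isolating square together with a core in its interior.

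**Lemma 3.2.**

1. *An isolating square contains at most one critical point, and that point is non-degenerate.*
2. *A sink box contains a sink, and every orbit meeting the box continues in its interior to the sink. The same holds for source boxes in backward time.*
3. *A core contains a saddle. Its four separatrices first meet the boundary of the core on four different sides, away from the corners. The unstable ones do so on the exits.*

*Proof.* 1. If $c\ne c'$ are critical points, Rolle's theorem gives points $q,q'$ of the segment $cc'$ at which $\nabla h_x(q)$ and $\nabla h_y(q')$ are both perpendicular to it. This contradicts (1). Taking $q=q'$ in (1) gives $\det H\ne0$.

2\. The maximum of $h$ on the box is interior, because $X$ points inward. It is therefore a sink. Now use (F4) and (F1).

3\. Let $E$ be an exit, and let $T_1,T_2$ be the entrances. By (F4), the backward orbit of a point of $E$ leaves the core exactly when it meets $T_1\cup T_2$. Let $E_k$ be the set of points of $E$ for which this first happens on $T_k$. The sets $E_1,E_2$ are disjoint, and each contains an endpoint of $E$.

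They are also open in $E$. Indeed, a backward orbit from $E_1$ reaches the exterior before meeting $T_2$, and so do nearby orbits. The case of $E_2$ is symmetric.

Since $E$ is connected, some point of $E$ lies in neither set. It is not a corner, and its backward orbit stays in the interior of the core by (F4). By (F1) this orbit tends to a critical point $c$. In the same way, each entrance has a point whose forward orbit tends to $c$ through the interior. Thus $c$ is neither a sink nor a source, so it is a saddle. We have found four separatrices with different first boundary points, and by (F2) there are no others. ∎

Let $c$ be a non-degenerate interior critical point. Let $e_1,e_2$ be orthonormal eigenvectors of $H(c)$, with eigenvalues $\lambda_1,\lambda_2$. In the corresponding coordinates $(\xi,\eta)$ centered at $c$,

$$X=(\lambda_1\xi,\lambda_2\eta)+o(|\xi|+|\eta|).\tag{2}$$

Put $S_r=\{|\xi|\le r,\ |\eta|\le r\}$.

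**Lemma 3.3.** *Every sufficiently small square containing $c$ is isolating. For small $r$, the square $S_r$ is a sink box, a source box or a core, according to the type of $c$.*

*Proof.* Condition (1) holds at $q=q'=c$, hence nearby. By (2), the outward component of $X$ on the sides of $S_r$ perpendicular to $e_k$ is $\lambda_kr+o(r)$. ∎

These properties survive a small perturbation of the square. Squares with dyadic vertices are dense, since it suffices to make the center and one vertex dyadic.

## 4 Isolating funnels around separatrices

### 4.1 Strips

Take points $a_i,p_i,b_i$ for $0\le i\le N$. The *gate* $G_i$ is the polyline $a_ip_ib_i$, and $G_i^\circ=G_i\setminus\{a_i,b_i\}$. Gates may bend so that they can lie around corners of boxes. For $i\ge1$, the *tile* $Q_i$ is the union of the quadrilaterals $p_{i-1}p_ia_ia_{i-1}$ and $p_{i-1}p_ib_ib_{i-1}$.

**Definition 4.1.** The tiles form a *strip for $X$* if the following hold.

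- **(S1)** The two quadrilaterals of $Q_i$ are strictly convex and lie on opposite sides of $p_{i-1}p_i$. Moreover $Q_i\cap Q_{i+1}=G_i$, and non-consecutive tiles are disjoint.
- **(S2)** The two edges of $G_i$ are exits of the hexagon $Q_i$, and its other four edges are entrances.

The polylines $a_0\cdots a_N$ and $b_0\cdots b_N$ are the *fences*, and $p_0\cdots p_N$ is the *spine*.

**Lemma 4.2.** *In a strip without critical points, the orbit of any $z_0\in G_0^\circ$ passes successively through points $z_i\in G_i^\circ$, $1\le i\le N$. Between $z_{i-1}$ and $z_i$ it runs in the interior of $Q_i$.*

*Proof.* By (F4) the orbit enters the interior of $Q_i$ at $z_{i-1}$. By (F1) it must reach the boundary again. By (F4) it can do so only on $G_i^\circ$. ∎

### 4.2 Construction of fences around a separatrix

The next lemma is the main computation. A curve displaced sideways from an unstable separatrix is crossed toward the separatrix, provided the displacement grows fast enough along it. At the saddle, where the field vanishes and growth has no effect, the negative eigenvalue supplies the right sign.

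Let $\gamma:[0,\ell]\to\mathbb D$ be an initial piece of an unstable separatrix, parametrized by arc length from the saddle. Choose the eigenvectors there so that $e_1=\gamma'(0)$ and $\det(e_1,e_2)=1$. Then $\lambda_2<0<\lambda_1$.

**Lemma 4.3.** *Let $v:[0,\ell]\to\mathbb R^2$ be $C^1$, with $v(0)=e_2$ and $\det(\gamma',v)>0$. Fix a sufficiently large $K$, and put $\gamma_t(s)=\gamma(s)+te^{Ks}v(s)$. Then for all sufficiently small $t\ne0$,*

$$t\,\det\bigl(X(\gamma_t),\gamma_t'\bigr)>0\qquad\text{on }[0,\ell].$$

*Proof.* With $X$ and $H$ on the right evaluated at $\gamma(s)$, we have, uniformly in $s$,

$$X(\gamma_t)=X+te^{Ks}Hv+o(t),\qquad \gamma_t'=\gamma'+te^{Ks}(Kv+v').$$

Since $X=|X|\gamma'$ along $\gamma$, this gives

$$\det\bigl(X(\gamma_t),\gamma_t'\bigr)=te^{Ks}\bigl(K\alpha(s)+\beta(s)\bigr)+o(t),$$

where

$$\alpha=|X|\det(\gamma',v),\qquad \beta=\det(X,v')+\det(Hv,\gamma').$$

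Both functions are continuous and independent of $K$. We have $\alpha(0)=0$ and $\alpha>0$ on $(0,\ell]$, while $\beta(0)=\det(\lambda_2e_2,e_1)=-\lambda_2>0$. So $\beta>0$ on a neighborhood of $0$, and $\alpha$ has a positive lower bound outside it. Hence $K\alpha+\beta>0$ on $[0,\ell]$ for large $K$. ∎

## 5 Construction of the MS-complex

### 5.1 The algorithm

**Definition 5.1.** A *certificate* consists of finitely many disjoint sink, source and saddle boxes, and one strip for each side of each core, all with dyadic vertices. Let $\mathbb D^*$ be $\mathbb D$ minus the interiors of the boxes. We require the following.

- **(C1)** $X\ne0$ on $\mathbb D^*$.
- **(C2)** The strip of an exit is a strip for $X$, and its last gate lies on the boundary of a sink box or of $\mathbb D$. The strip of an entrance is a strip for $-X$, and its last gate lies on the boundary of a source box or of $\mathbb D$. No gate contains a pinch point.
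- **(C3)** The first gate of a strip is its side of the core, and the strip meets the core nowhere else. For some $0<j<N$, the tiles $Q_1,\dots,Q_j$ lie in the saddle box, the others lie in $\mathbb D^*$, and the strip meets $\partial\mathbb D^*$ exactly in $G_j\cup G_N$.
- **(C4)** Different strips meet only at corners of a common core.
- **(C5)** All boxes and tiles have diameter at most $\varepsilon$.

The requirements that do not involve $h$ concern dyadic polygons and can be decided exactly. Call a configuration satisfying them a *candidate*. The candidates can be effectively listed. The remaining requirements are (1), (C1), and the entrance and exit conditions. After squaring the determinant in (1) and the norm of $X$ in (C1), each has the form treated in Lemma 2.1.

> **Algorithm.** For successive values of $n$, apply the tests of level $n$ to the first $n$ candidates. Stop when one candidate passes all its tests.

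By Lemma 2.1, the algorithm halts if and only if a certificate exists, and it then holds one. It returns the boxes and, for each strip, the intervals $G_j,G_N$ and the funnel $Q_{j+1}\cup\dots\cup Q_N$.

It also returns a complex $\widetilde M$. The vertices are the centers of the cores, sink boxes and source boxes, together with the ends of spines on $\partial\mathbb D$. The edges are the spines. Each is prolonged by a segment to the center of its core and, if it ends on a box, by a segment to the center of that box.

The Theorem now follows from Propositions 5.2 and 5.3.

### 5.2 Correctness

**Proposition 5.2.** *If a certificate exists, then (M1)–(M3) hold, and the output it defines has properties 1–4 of the Theorem.*

*Proof.* Lemma 3.2, (C1) and (C5) give (M1) and property 1. All critical points are interior to cores, sink boxes or source boxes, so by (C3) the strips contain none.

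Lemmas 3.2 and 4.2 describe each separatrix completely. It runs inside its core to the first gate of its own strip. It then crosses the tiles of that strip in order, meeting the gates at points $z_i\in G_i^\circ$. Finally, it either leaves $\mathbb D$ transversally at $z_N$, or continues inside a sink or source box to the critical point there. With (C4) this gives (M2), (M3) and properties 2 and 3. The distance bound holds because every tile meets its separatrix and has diameter at most $\varepsilon$.

For property 4, call the tiles, cores, sink boxes and source boxes *pieces*. They have disjoint interiors. On each gate $G_i$, let $f$ be a homeomorphism of $G_i$ that fixes its endpoints and sends $p_i$ to $z_i$. Let $f$ be the identity on the rest of the boundaries of the pieces, and outside the pieces.

In each piece, the edges of $\widetilde M$ form one star and the separatrices form another. In a tile these are single arcs, which we regard as stars with two legs. A sink or source box may have fewer than two legs. In that case we add auxiliary ones: the segment from the center to an unused boundary point $q$, and the orbit joining $f(q)$ to the critical point.

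In every piece, $f$ matches the feet of the two stars, so it extends over the piece by (F3). Each gate lies between two pieces, or on $\partial\mathbb D$ away from pinch points. The extensions and the identity therefore fit together into a homeomorphism of $\mathbb D$.

This homeomorphism maps the vertices and edges of $\widetilde M$ onto those of the MS-complex, preserving types, and hence maps faces onto faces. It maps each piece onto itself, so it moves no point by more than $\varepsilon$. ∎

### 5.3 Termination

**Proposition 5.3.** *If (M1)–(M3) hold, then a certificate exists.*

*Proof.* **Step 1: boxes.** There are finitely many critical points. By (F1) and (M2), each separatrix ends on $\partial\mathbb D$, or tends to a sink (if unstable) or a source (if stable). Its closure is a compact arc with no critical points except at its ends.

Choose dyadic sink and source boxes by Lemma 3.3. Around each saddle choose an axis-aligned dyadic square with the saddle in its central ninth. Take all these squares so small that they are isolating, disjoint and of diameter at most $\varepsilon$, and that each meets only separatrices having its critical point as an end. Then (C1) holds.

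By (F2), the direction of a separatrix at a point $q$ near its saddle $c$ makes an angle $o(1)$ with $q-c$. Rays from the central ninth of a square cross its sides at angles at least $\arctan\frac12$. So if the saddle box is small, the separatrix meets its boundary only in outward transversal crossings, and hence only once. Together with (F4) and (M3), this gives:

$$\text{each separatrix meets }\partial\mathbb D^*\text{ exactly twice, in transversal crossings.}\tag{3}$$

**Step 2: vertices of the strips.** Consider an unstable separatrix; for a stable one, replace $h$ by $-h$. Parametrize it by $\gamma$ as in Section 4.2, with the two crossings at $s=m$ and $s=\ell$, where $m<\ell$.

Let $W$ be the quarter-plane $|\eta|\le\xi$. By (2), there is an open disk $U$ about the saddle $c$ such that $\langle X,e_1\rangle>0$ on $(U\cap W)\setminus\{c\}$. Choose $\tau\in(0,m)$ such that $\gamma\in U$ and $\gamma'\in\operatorname{int}W$ on $[0,\tau]$.

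Choose $C^1$ fields $v_+,v_-$ on $[0,\ell]$ with $\det(\gamma',v_\pm)>0$, such that:

- $v_\pm=e_2$ on $[0,\tau]$;
- at $s=m$ and $s=\ell$, the vectors $v_+$ and $-v_-$ point along the two branches of $\partial\mathbb D^*$ issuing from $\gamma(s)$.

By (3), one branch lies on each side of $\gamma'$. The condition $\det(\gamma',v)>0$ is open and convex, so a partition of unity yields such fields. Fix $K$ as in Lemma 4.3 for both, and put

$$\Phi(s,t)=\gamma(s)+te^{Ks}v_\pm(s),$$

where $\pm$ is the sign of $t$.

As the core take $S_r$, with the same small $r$ for all separatrices. The curve $\gamma$ crosses the side $\xi=r$ at a parameter $s_0<\tau$. That side equals $\Phi(\{s_0\}\times[t_-,t_+])$, where $t_-<0<t_+$ and $|t_\pm|\le2r$. Take a subdivision $s_0<\dots<s_N=\ell$ of mesh $\delta$ that includes $\tau$ and $m=s_j$. Set

$$a_i=\Phi(s_i,t_+),\qquad p_i=\gamma(s_i),\qquad b_i=\Phi(s_i,t_-).$$

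On $[s_0,\ell]\times[t_-,t_+]$, let $\Psi$ agree with $\Phi$ for $s=s_i$ and be affine in $s$ in between. As $r,\delta\to0$, we have uniformly

$$\Psi\to\gamma(s),\qquad \Psi_s\to\gamma'(s),\qquad \Psi_t\to e^{Ks}v_\pm(s),\tag{4}$$

with one-sided derivatives at the breaks. In Steps 3 and 4, $r$ and $\delta$ are sufficiently small.

**Step 3: position of the tiles.** By (4), $\det(\Psi_s,\Psi_t)>0$. On each rectangle cut out by the lines $s=s_i$ and $t=0$, the map $\Psi$ is bilinear. Positivity at the four corners shows that its image is a strictly convex quadrilateral.

The map $\Psi$ is also injective. Otherwise, along some sequence $r,\delta\to0$, two distinct points have the same image. Since $\gamma$ is injective, we may assume that their $s$-coordinates have a common limit. The difference of their images is $\Delta s\,u+\Delta t\,w$, where $u$ and $w$ are averages of $\Psi_s$ and $\Psi_t$ near that limit. By (4), eventually $\det(u,w)>0$, so the difference is non-zero, a contradiction. This proves (S1), and (4) also gives (C5).

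For (C3), (C4) and the position of the last gate, there are three ranges to check.

- *Near the saddle.* For $s\le\tau$ we have $\Psi_s\in\operatorname{int}W$, so $\xi$ and $\xi-|\eta|$ increase strictly with $s$. This part of the strip lies in $U\cap W$, meets the core only in $G_0$, and meets $\partial W$ only in $a_0$ and $b_0$. The four quarter-planes at a saddle have disjoint interiors.
- *Near the crossings.* The gates $G_j$ and $G_N$ lie in $\partial\mathbb D^*$, and avoid pinch points, by the choice of $v_\pm$. For $s$ in small fixed neighborhoods of $m$ and $\ell$, each curve $\Psi(\cdot,t)$ runs in a direction close to the transversal direction $\gamma'(m)$ or $\gamma'(\ell)$. So it meets $\partial\mathbb D^*$ there only at the gate, and in the same sense as $\gamma$.
- *Elsewhere.* Outside those two neighborhoods, $\gamma$ has positive distance from $\partial\mathbb D^*$. The arc $\gamma[\tau,\ell]$ has positive distance from its saddle and from the arcs of all other separatrices. Arcs belonging to different saddles also have positive distance. Since $\Psi\to\gamma$, there are no further intersections.

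**Step 4: transversality.** On the gates we have $\det(X(\Psi),\Psi_t)>0$. For $s\ge\tau$ this follows from (4), because $X(\gamma)=|X(\gamma)|\gamma'$ is bounded away from zero. For $s\le\tau$ the determinant equals $e^{Ks}\langle X,e_1\rangle$, which is positive by the choice of $U$. So $X$ crosses every gate in the direction of increasing $s$.

Now fix $r$, small enough also for Lemma 3.3 and for Lemma 4.3 at $t=t_\pm$. As $\delta\to0$, the fences $\Psi(\cdot,t_\pm)$ and their derivatives converge uniformly to $\Phi(\cdot,t_\pm)$ and their derivatives. For small $\delta$, Lemma 4.3 therefore gives $t_\pm\det(X(\Psi),\Psi_s)>0$ on the fences. Since $\det(\Psi_s,\Psi_t)>0$, this says that $X$ points into the strip. This proves (S2) and completes (C2).

**Step 5: rounding.** Replace each core by a nearby dyadic square, moving the points $a_0,b_0$ with its corners and $p_0$ to a nearby dyadic point of its side. Move the vertices on $\partial\mathbb D^*$ to nearby dyadic points of the same edges, leaving corners of $\mathbb D^*$ fixed. Move all other vertices to nearby dyadic points.

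The edges of the configuration, with those of $\partial\mathbb D^*$, form a straight-line plane graph. A small motion of its vertices preserves the embedding, strict convexity, and all the strict inequalities involving $h$. It also preserves (C5), since the tiles can be taken of diameter less than $\varepsilon$. The result is a certificate. ∎

**Remark 5.4.** The boxes of any certificate satisfy (3), by the proof of Proposition 5.2, so Steps 2–5 apply to them. We may therefore keep the boxes and search for new cores and strips with a smaller bound on the tiles. This narrows the intervals and funnels arbitrarily without shrinking the boxes. The corresponding statement in [3] is Lemma 4.4, whose proof is sketched there.

## 6 Conclusion

The certified computation of planar MS-complexes rests on two facts: transversal polygons determine the complex, and Lemma 4.3 supplies such polygons. The order of the candidates plays no role in the proof. One may therefore interleave candidates obtained by applying Step 2 to numerically traced separatrices, without any error analysis of the tracing. We leave open the problem of bounding the size of the smallest certificate in terms of $\varepsilon$ and the distance from $h$ to the functions violating (M1)–(M3).
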